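\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\aff}{aff}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
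\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ty}{\mathsf}

\title[Borel subgroups of Kac--Moody groups over commutative rings]{Presentation of Borel subgroups of Kac--Moody groups over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all generalised Cartan matrices $A$ and all non-zero commutative rings $R$ for which the Borel subgroup of Tits' Kac--Moody group $\G_A(R)$ is the amalgamated product of its rank $2$ subgroups. This happens exactly when $A$ is $3$-spherical and every residue field of $R$ has at least $q(A)$ elements, where $q(A)\leq 5$ is read off from the Dynkin diagram. For the image of the Borel subgroup over the field of fractions, the same criterion is valid over all Pr\"ufer domains, but it fails over some Noetherian local domain containing $\Q$.
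\end{abstract}
\maketitle

\section{Introduction}
To a generalised Cartan matrix (GCM) $A=(A_{ij})_{i,j\in I}$ and a commutative ring $R$, Tits \cite{Tits87} attached a Kac--Moody group $\G_A(R)$. It is defined by generators and relations, with one root group $U_\alpha\cong(R,+)$ for each real root $\alpha$. Its Borel subgroups are $B_R^\pm=T_RU_R^\pm$, where $T_R$ is a torus and $U_R^+$ (resp.\ $U_R^-$) is generated by the positive (resp.\ negative) root groups. The definition supplies no presentation of these subgroups. The simplest candidate for $U_R^+$ is the amalgamated product of the groups $U_{i,j}:=\langle U_{\alpha_i},U_{\alpha_j}\rangle$ attached to pairs of simple roots, and we ask when the canonical map from this amalgam to $U_R^+$ is an isomorphism.

Over fields the question is well understood. Tits \cite{Tits86} reduced the spherical case to rank $3$, and gave a positive answer in type $\ty A_3$ for every field except $\F_2$. Types $\ty B_3$ and $\ty C_3$ were treated by Abramenko \cite{Abr} for large fields, and by Horn, Nessler and Van Maldeghem \cite{HNV} for fields with at least $5$ elements; see \cite{KO,OS} for related computations. Devillers and M\"uhlherr \cite{DM} extended the reduction to all \emph{$3$-spherical} GCMs, those whose principal submatrices of size at most $3$ are Cartan matrices. The necessity of $3$-sphericity is due to Caprace and Marquis (see \cite{CM} and the account in \cite[\S1]{Cor}).

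Over rings, the closest earlier work is that of Corveleyn \cite{Cor}. It gives a positive answer for simply laced Cartan matrices when $1$ is a sum of two units of $R$. In the non-spherical case it carries out the reduction to rank $3$ over local B\'ezout domains, that is, valuation rings, and settles the simply laced case over valuation rings whose residue field is not $\F_2$.

We answer the question for all $A$ and all $R$. For a $3$-spherical GCM $A$, let $q(A)$ be given by the first line that applies:
\[
q(A):=\begin{cases}
5&\text{if $A$ has a subdiagram of type $\ty B_3$ or $\ty C_3$,}\\
4&\text{if $A$ has a subdiagram of type $\ty G_2$,}\\
3&\text{if $A$ has a subdiagram of type $\ty A_3$ or $\ty B_2$,}\\
2&\text{otherwise.}
\end{cases}
\]

\begin{mainthm}\label{A}
Let $A$ be a GCM and let $R$ be a non-zero commutative ring. The following are equivalent:
\begin{enumerate}[(i)]
\item $U_R^+$ is the amalgamated product of the groups $U_{i,j}$ along the groups $U_{\alpha_i}$;
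\item $B_R^+$ is the amalgamated product of the groups $T_RU_{i,j}$ along the groups $T_RU_{\alpha_i}$ and $T_R$;
\item $A$ is $3$-spherical and $|R/\m|\geq q(A)$ for every maximal ideal $\m$ of $R$.
\end{enumerate}
\end{mainthm}

For example, the presentation holds in every $3$-spherical type over every $\Z[1/6]$-algebra. The result is new for Chevalley groups as well. In type $\ty A_3$ it says that the absence of a quotient $\F_2$, shown in \cite{Cor} to be necessary, is also sufficient. This covers rings such as the ring of integers of $\Q(\sqrt{-11})$, in which $1$ is not a sum of two units.

The proof also gives the following structural information.

\begin{mainthm}\label{B}
Under the equivalent conditions of Theorem~\ref{A}, we have $U_R^+\cap B_R^-=\{1\}$, and the map $U_R^+\to\prod_\m U_{R_\m}^+$ is injective, where $\m$ runs through the maximal ideals of $R$.
\end{mainthm}

These are Kac--Moody counterparts of the Horrocks theorem and the local--global principle for unstable $K_2$ (see \cite{Tul,Sin}).

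When $R$ is a domain with field of fractions $\K$, let $\varphi_R\colon\G_A(R)\to\G_A(\K)$ be the canonical map, and put $\ov U_R^+:=\varphi_R(U_R^+)$ and $\ov U_{i,j}:=\varphi_R(U_{i,j})$. The main theorem of \cite{Cor} is stated for $\ov U_R^+$. We extend it to \emph{Pr\"ufer domains}, the domains whose localisations at maximal ideals are valuation rings. These include all B\'ezout domains and all Dedekind domains.

\begin{maincor}\label{Cc}
Let $A$ be a GCM and let $R$ be a Pr\"ufer domain. Then $\ov U_R^+$ is the amalgamated product of the groups $\ov U_{i,j}$ along the groups $U_{\alpha_i}$ if and only if condition (iii) of Theorem~\ref{A} holds.
\end{maincor}

Here some hypothesis on the domain is unavoidable: Proposition~\ref{counter} gives a counterexample over a Noetherian local domain containing $\Q$.

Marquis and M\"uhlherr \cite{MM} proved that $\varphi_R$ is injective when $A$ is $2$-spherical and $R$ is a valuation ring satisfying the condition \eqref{co} below. Theorem~\ref{B} gives injectivity for some rings that are not local.

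\begin{maincor}\label{D}
Let $A$ be a $3$-spherical GCM and let $k$ be a field with at least $q(A)$ elements. Then $\varphi_R$ is injective for $R=k[t]$ and for $R=k[t,t^{-1}]$.
\end{maincor}

We now describe the three steps in the proof that (iii) implies (i).

For local rings we use the filtration method of \cite{DM}, with the filtration pulled back from the residue field as in \cite{Cor}. In \cite{Cor} the ambient chamber system is simply connected because it is the building over $\K$, and this is the reason for the B\'ezout hypothesis. We work instead with $\G_A(R)/B_R^-$. It is usually not a building, but it is simply connected by Allcock's Curtis--Tits theorem \cite{All}. We do not need to know $U_R^+\cap B_R^-$ in advance, since a covering argument shows that it is trivial.

To pass to arbitrary rings we prove a local--global principle for the amalgam. The scheme of proof is Quillen's \cite{Qui}, in the form Tulenbaev \cite{Tul} gave it for Steinberg groups. The idea of letting the group over a localisation act on a pro-group comes from \cite{Vor,LSV}. In our setting the rank $3$ case is exactly what is needed to construct this action.

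Finally, we treat the three irreducible types of rank $3$ together, by reducing to a question about functions that are polynomial along a family of lines. A related point--line approach over fields appears in \cite{Pas}.

The article is organised as follows. Section~\ref{prelim} contains the preliminaries. Sections~\ref{local}, \ref{lg} and~\ref{rank3} carry out the three steps. In Section~\ref{final} we prove that (iii) is necessary and deduce the results above.

\begin{notation}
We write ${}^gh:=ghg^{-1}$. Rings are commutative and unital, and a \emph{residue field} is a quotient by a maximal ideal. An amalgamated product is the colimit of a diagram of groups.
\end{notation}

\section{Preliminaries}\label{prelim}
\subsection{Rings without small residue fields}
Call a ring $R$ \emph{$q$-large} if all its residue fields have at least $q$ elements. Equivalently, the Vandermonde determinants $\prod_{a<b}(t_b-t_a)$, for $t_1,\dots,t_q\in R$, generate the unit ideal. Hence every algebra over a $q$-large ring is $q$-large, and every $q$-large ring is the directed union of its finitely generated $q$-large subrings. If $R$ is $(d+1)$-large, then the vectors $(1,u,\dots,u^d)$ with $u\in R$ span $R^{d+1}$, because they do so modulo every maximal ideal.

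For a $2$-spherical GCM $A$ we consider the usual condition
\begin{equation}\label{co}\tag{co}
R\text{ is $(A_{ij}A_{ji}+1)$-large for all distinct }i,j\in I.
\end{equation}
If $A$ is $3$-spherical, then every $q(A)$-large ring satisfies \eqref{co}.

\subsection{\texorpdfstring{The Kac--Moody groups $\G_A(R)$}{The Kac-Moody groups}}
Our reference is \cite[Chapter~7]{Mar}. Let $A$ be a GCM with finite index set $I$, Weyl group $\W=\langle s_i\mid i\in I\rangle$, length function $\ell$ and set of real roots $\Phi=\Phi^+\sqcup\Phi^-$. Our convention is $s_i\alpha_j=\alpha_j-A_{ij}\alpha_i$. For $J\subseteq I$, we write $A_J$, $\W_J$ and $\Phi^+(J)$ for the corresponding submatrix, subgroup and set of positive roots. An element $w\in\W$ is \emph{right $J$-reduced} if it is the shortest element of $w\W_J$. In that case $w\Phi^+(J)\subseteq\Phi^+$, and $\ell(wv)=\ell(w)+\ell(v)$ for all $v\in\W_J$.

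Let $G_R:=\G_A(R)$ be Tits' group of simply connected type \cite[Definition~7.47]{Mar}. It is generated by the root groups $U_\alpha=x_\alpha(R)$, and its defining relations include the additivity of the $x_\alpha$ and
\begin{equation}\label{comm}
[x_\alpha(r),x_\beta(r')]=\prod_{\substack{a,b\geq1\\ a\alpha+b\beta\in\Phi}}x_{a\alpha+b\beta}\big(C_{ab}^{\alpha\beta}r^ar'^b\big)\qquad\text{for prenilpotent pairs }\{\alpha,\beta\}.
\end{equation}
Each $w\in\W$ has a standard lift $\tilde w\in G_R$, which conjugates $U_\alpha$ to $U_{w\alpha}$. We abbreviate $x_i:=x_{\alpha_i}$, and put
\[
G_{JR}:=\langle U_{\pm\alpha_j}\mid j\in J\rangle,\qquad P_{JR}^-:=\langle G_{JR},B_R^-\rangle,
\]
writing $G_{iR}$ and $P_{iR}^-$ when $J=\{i\}$. The group $G_{JR}$ is the image of $\G_{A_J}(R)$. The torus $T_R\cong(R^\times)^I$ is generated by its intersections with the $G_{iR}$.

If $A_J$ is spherical, let $\mathbf G_J$ be the simply connected Chevalley--Demazure group scheme of type $A_J$, and let $U_J(R)\leq\mathbf G_J(R)$ be the positive unipotent subgroup. Its elements are uniquely of the form $\prod_{\alpha\in\Phi^+(J)}x_\alpha(r_\alpha)$, for a fixed order of the roots. It is presented by additivity and \eqref{comm}, so it maps to $G_R$. For an ideal $\fa$ of $R$, the elements with all $r_\alpha\in\fa$ form a normal subgroup $U_J(\fa)$.

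We use the following known results.
\begin{enumerate}[(K1)]
\item If $k$ is a field, then $G_k=\coprod_{w\in\W}U_k^+\tilde wB_k^-$, and $G_k/B_k^-$ is a building \cite[Corollary~7.70]{Mar}. The group $U_k^+$ is presented by the generators $x_\alpha(r)$ with $\alpha\in\Phi^+$, subject to additivity and to \eqref{comm} for prenilpotent pairs of positive roots (\cite{Tits87}, \cite[Theorem~8.85]{AB}).
\item If $R$ is local and $A_J$ is spherical, then $\G_{A_J}(R)\to\mathbf G_J(R)$ is an isomorphism (\cite[Corollary~2.14]{Ste}, and \cite{Cohn} in rank $1$).
\item If $A$ is $2$-spherical and $R$ satisfies \eqref{co}, then $G_R$ is the colimit of the groups $\G_{A_J}(R)$ with $|J|\leq2$ (\cite[Theorem~1.1 and Corollary~1.3]{All}; see also \cite[\S1]{MM}).
\end{enumerate}
Allcock states (K3) for Steinberg groups. The group $G_R$ is obtained from these by adding relations that each involve a single index $i$, so the statement carries over.

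\begin{lemma}\label{weights}
We have $T_R\cap U_R^+=\{1\}$. If $A_J$ is spherical, then the map $U_J(R)\to G_R/B_R^-$ is injective.
\end{lemma}
\begin{proof}
Let $\omega_i$ be the fundamental weights, and let $\xi_i$ be a lowest weight vector of the irreducible module of lowest weight $-\omega_i$. The group $G_R$ acts on $(\mathcal U_\Z\xi_i)\otimes R$, where $\mathcal U_\Z$ is the Kostant--Tits integral form of the enveloping algebra, and $x_\alpha(r)$ acts as $\sum_nr^ne_\alpha^n/n!$. The group $U_R^-$ fixes $\xi_i$, an element $t\in T_R$ multiplies it by $\omega_i(t)^{-1}$, and $U_R^+$ fixes it modulo higher weights. This gives the first claim.

Suppose that $1\neq u=\prod x_\alpha(r_\alpha)\in U_J(R)$ maps into $B_R^-$, and take $\alpha$ of minimal height with $r_\alpha\neq0$. The component of $u\xi_i$ of weight $\alpha-\omega_i$ is $r_\alpha e_\alpha\xi_i$, and it must vanish. Applying $e_{-\alpha}$ gives $r_\alpha\langle\omega_i,\alpha^\vee\rangle=0$ for all $i$. The integers $\langle\omega_i,\alpha^\vee\rangle$ have greatest common divisor $1$, since $\alpha^\vee$ is $\W$-conjugate to a simple coroot. Hence $r_\alpha=0$, a contradiction.
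\end{proof}

We therefore regard $U_J(R)$ as a subgroup of $G_R$. If $A_{ij}=-d\in\{-1,-2,-3\}$ and $A_{ji}=-1$, then
\begin{equation}\label{string}
{}^{x_i(u)}x_j(r)=\prod_{c=0}^dx_{\alpha_j+c\alpha_i}(\pm ru^c),
\end{equation}
and the root groups on the right commute with each other. For $d=3$, both assertions are meant modulo $U_{2\alpha_j+3\alpha_i}$, which is central in $U_{\{i,j\}}(R)$.

Parts (a) and (c) of the next lemma are in \cite[\S4]{MM}. We give the proof because we also need (b).

\begin{lemma}\label{gen}
Let $A$ be $2$-spherical and let $R$ satisfy \eqref{co}.
\begin{enumerate}[(a)]
\item We have $U_{i,j}=U_{\{i,j\}}(R)$, and $U_R^\pm$ is generated by the groups $U_{\pm\alpha_i}$.
\item For every ideal $\fa$ and every $\gamma\in\Phi^+$, the group $x_\gamma(\fa)$ lies in the normal closure in $U_R^+$ of the groups $x_i(\fa)$.
\item We have $P_{JR}^-=G_{JR}B_R^-$ for all $J\subseteq I$.
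\end{enumerate}
\end{lemma}
\begin{proof}
We first check that the normal closure of $x_i(\fa)\cup x_j(\fa)$ in $U_{i,j}$ is $U_{\{i,j\}}(\fa)$. This is clear if $A_{ij}=0$. Otherwise it follows from \eqref{string}, because the vectors $r(1,u,\dots,u^d)$ with $r\in\fa$ generate the group $\fa^{d+1}$. For $d=3$ one also uses $[x_j(1),x_{\alpha_j+3\alpha_i}(r)]=x_{2\alpha_j+3\alpha_i}(\pm r)$.

Let $\gamma\in\Phi^+$ be non-simple, and write $\gamma=w\alpha_i$ with $\ell(w)$ minimal over all choices of $w$ and $i$. Choose $j$ with $\ell(ws_j)<\ell(w)$; then $j\neq i$. Write $w=w'v$ with $w'$ right $\{i,j\}$-reduced and $1\neq v\in\W_{\{i,j\}}$. The root $v\alpha_i$ is positive, and it is not simple by minimality. So $w'\alpha_i$ and $w'\alpha_j$ are positive roots of smaller height than $\gamma$. Conjugating the rank $2$ statement by $\tilde w'$ and using induction on the height gives (b), and for $\fa=R$ it gives (a). The negative roots are treated symmetrically.

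For (c), fix $i$, and let $U'$ be generated by the $U_{-\alpha}$ with $\alpha\in\Phi^+(\{i,j\})\setminus\{\alpha_i\}$ and $j\neq i$. It is normalised by $T_RG_{iR}$, and $B_R^-=T_RU_{-\alpha_i}U'$ by (a). Thus $G_{iR}B_R^-=G_{iR}T_RU'$ is a group, so it equals $B_R^-G_{iR}$. The claim follows.
\end{proof}

\subsection{\texorpdfstring{The amalgam $\Gamma(R)$}{The amalgam}}
Let $\Gamma(R)$ be the amalgamated product of the $U_{i,j}$ along the $U_{\alpha_i}$, and let
\[\Psi_R\colon\Gamma(R)\to U_R^+\]
be the canonical map. We write $\Gamma_J(R)$ for the amalgam formed with the indices in $J$.

Assume that $A$ is $2$-spherical and consider only rings satisfying \eqref{co}. By Lemma~\ref{gen}(a), the map $\Psi_R$ is surjective and $\Gamma(R)$ is the colimit of the groups $U_J(R)$ with $|J|\leq2$. The presentations of these groups have three immediate consequences. The functor $\Gamma$ commutes with filtered colimits. Killing the roots outside $\Phi^+(J)$ defines a retraction $\rho_J\colon\Gamma(R)\to\Gamma_J(R)$. For $a\in R$, the formula
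\[\theta_a(x_\alpha(r)):=x_\alpha(a^{\htt(\alpha)}r)\]
defines an endomorphism of $\Gamma(R)$, and likewise of each $U_J(R)$.

For $3$-spherical $A$, the hypothesis in our reduction to rank $3$ is
\begin{equation}\label{r3}\tag{r3}
\Gamma_J(R)\to U_J(R)\text{ is an isomorphism for all $J\subseteq I$ with }|J|=3.
\end{equation}
If $A_J$ is decomposable, the condition for $J$ follows from \eqref{co}. Indeed, if $J=\{i,j,l\}$ with $l$ isolated, then both groups are $U_{i,j}\times U_{\alpha_l}$.

\section{\texorpdfstring{Residual filtrations of the chamber system of $G_R$}{Residual filtrations}}\label{local}
\subsection{Chamber systems}
We follow \cite[Chapter~4]{Ron} and \cite{DM}. By \emph{simply connected} we mean connected and simply $2$-connected. Buildings have this property \cite[Theorem~4.3]{Ron}. A \emph{covering} is a morphism of chamber systems that maps each residue of rank at most $2$ bijectively onto a residue of the same type. A covering of a simply connected chamber system by a connected one is bijective.

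Subgroups $H_\emptyset\leq H_i\leq H$, for $i\in I$, define a chamber system on $H/H_\emptyset$ in which $gH_\emptyset$ and $hH_\emptyset$ are $i$-adjacent when $g^{-1}h\in H_i$. Put $H_J:=\langle H_\emptyset,H_j\mid j\in J\rangle$. The chamber system is connected if and only if $H=H_I$. By \emph{Tits' lemma} \cite[Corollaire~1]{Tits86}, it is simply connected if and only if $H$ is the amalgamated product of the $H_J$ with $|J|\leq2$.

A \emph{residual filtration} of a chamber system $\CC$ is an increasing sequence of subsets $(\CC_n)_{n\in\N}$ with union $\CC$ that has the following property. If $\RR$ is a $J$-residue with $J\neq\emptyset$ and $\RR\cap\CC_{n-1}\neq\emptyset$, then there is a $j\in J$ such that every chamber of $\RR\cap\CC_n$ is $j$-adjacent to a chamber of $\RR\cap\CC_{n-1}$. The first non-empty set among the $\RR\cap\CC_n$ is denoted by $\aff(\RR)$.

\begin{proposition}[{\cite[Theorem~3.14]{DM}}]\label{DMthm}
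Let $(\CC_n)$ be a residual filtration of a simply connected chamber system, with $\CC_0\neq\emptyset$. Suppose that $\aff(\RR)$ is connected for every residue $\RR$ of rank at most $2$, and simply connected for every residue of rank $3$. Then $\CC_0$ is simply connected.
\end{proposition}

\subsection{\texorpdfstring{Filtration of $G_R/B_R^-$}{The filtration}}
In the rest of this section, $A$ is $3$-spherical and $R$ is a local ring satisfying \eqref{co}, with residue field $k$. Let $\pi\colon G_R\to G_k$ be the reduction map. Let $\CC$ be the chamber system on $G_R/B_R^-$ defined by the subgroups $P_{iR}^-$, with base chamber $c_0:=B_R^-$.

Distinct chambers of $\CC$ are adjacent for at most one index, as is required in \cite{DM}. Indeed, for $j\neq i$ the group $P_{jR}^-$ stabilises the line $R\xi_i$ from the proof of Lemma~\ref{weights}. By (K2), $G_{iR}$ is an image of $\SL_2(R)$, in which only the lower triangular matrices stabilise that line. So $P_{iR}^-\cap P_{jR}^-=B_R^-$ by Lemma~\ref{gen}(c).

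\begin{lemma}\label{sc}
The chamber system $\CC$ is simply connected.
\end{lemma}
\begin{proof}
Let $\wt G$ be the amalgamated product of the $P_{JR}^-$ with $|J|\leq2$. By (K3), the maps $\G_{A_J}(R)\to P_{JR}^-$ induce a section $G_R\to\wt G$ of the canonical map. The group $B_R^-$ is generated by its intersections with the $G_{iR}$, by Lemma~\ref{gen}(a). Hence the $G_{iR}$ generate $\wt G$, and the section is surjective. Now apply Tits' lemma.
\end{proof}

Define $\delta\colon\CC\to\W$ by $\delta(gc_0)=w$ if $\pi(g)\in U_k^+\tilde wB_k^-$. Fix an injection $\nu\colon\W\to\N$ with $\nu(1)=0$ such that $\nu(v)<\nu(w)$ whenever $\ell(v)<\ell(w)$, and put
\[\CC_n:=\{c\in\CC\mid\nu(\delta(c))\leq n\}.\]
The next lemma transfers the computations of \cite[\S4]{Cor} to the group $G_R$.

\begin{lemma}\label{res}
Let $\RR$ be a $J$-residue of $\CC$.
\begin{enumerate}[(a)]
\item There are $g\in G_R$ and a right $J$-reduced $w\in\W$ with $\RR=gG_{JR}c_0$ and $\pi(g)\in U_k^+\tilde w$.
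\item For any such $g$ and $w$ we have $\delta(\RR)=w\W_J$. If $A_J$ is spherical, then $\aff(\RR)=gU_J(R)c_0$.
\end{enumerate}
Moreover, $(\CC_n)$ is a residual filtration.
\end{lemma}
\begin{proof}
(a) Take $hc_0\in\RR$ and write $\pi(h)=u\tilde w\tilde vb$, where $u\in U_k^+$, $b\in B_k^-$, $v\in\W_J$ and $w$ is right $J$-reduced. Since $R$ is local, $\tilde vb$ lifts to some $y\in P_{JR}^-$. Put $g:=hy^{-1}$ and use Lemma~\ref{gen}(c).

(b) Let $x\in\G_{A_J}(R)$, and let $v\in\W_J$ index the cell of $\G_{A_J}(k)$, in the decomposition (K1), that contains the reduction of $x$. Since $w\Phi^+(J)\subseteq\Phi^+$, we get $\delta(gxc_0)=wv$. Every $v\in\W_J$ occurs, and $gxc_0\in\aff(\RR)$ if and only if $v=1$. If $A_J$ is spherical, then $x\in\mathbf G_J(R)$ by (K2). The big cell is an open subscheme of $\mathbf G_J$ and $R$ is local, so $v=1$ if and only if $x$ itself lies in the big cell. This proves (b).

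Finally, suppose that $\RR\cap\CC_{n-1}$ is non-empty and different from $\RR\cap\CC_n$. Then $n=\nu(wv)$ for some $1\neq v\in\W_J$. Choose $j\in J$ with $\ell(vs_j)<\ell(v)$. By (b) applied to $j$-panels, every chamber $c$ with $\delta(c)=wv$ is $j$-adjacent to a chamber $c'$ with $\delta(c')=wvs_j$, and $c'$ lies in $\CC_{n-1}$.
\end{proof}

\begin{theorem}\label{localthm}
Let $A$ be $3$-spherical and let $R$ be a local ring satisfying \eqref{co} and \eqref{r3}. Then $\Psi_R^{-1}(B_R^-)=\{1\}$.
\end{theorem}
\begin{proof}
Let $|J|\leq3$ and $j\in J$. If $u\in U_J(R)\cap P_{jR}^-$, then $uc_0$ lies in $\CC_0\cap P_{jR}^-c_0$, which equals $U_{\alpha_j}c_0$ by Lemma~\ref{res}. So $u\in U_{\alpha_j}$ by Lemma~\ref{weights}. The same two lemmas now show that, for every $J$-residue $\RR$, the chamber system $\aff(\RR)$ is isomorphic to the one defined by the subgroups $\{1\}\leq U_{\alpha_j}\leq U_J(R)$. This is connected by Lemma~\ref{gen}(a). For $|J|=3$ it is simply connected by \eqref{r3} and Tits' lemma. Hence $\CC_0$ is simply connected, by Lemma~\ref{sc} and Proposition~\ref{DMthm}.

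Give $\Gamma(R)$ the connected chamber system defined by $\{1\}\leq U_{\alpha_i}\leq\Gamma(R)$, and consider the morphism
\[\Gamma(R)\to\CC_0,\qquad g\mapsto\Psi_R(g)c_0.\]
For $|J|\leq2$, it maps the $J$-residue $gU_J(R)$ bijectively onto $\Psi_R(g)U_J(R)c_0$, by Lemma~\ref{weights}. By Lemma~\ref{res}(b) with $w=1$, this set is the $J$-residue of $\Psi_R(g)c_0$ in $\CC_0$. The morphism is therefore a covering, and so it is bijective.
\end{proof}

\section{\texorpdfstring{A local--global principle for $\Gamma(R)$}{A local-global principle}}\label{lg}
In this section, $A$ is $3$-spherical and $q$ is an integer such that every $q$-large ring satisfies \eqref{co} and \eqref{r3}. For an element $h$ of $\Gamma(S[Y])$, we write $h(f)$ for its image under the substitution $Y\mapsto f$.

\begin{lemma}\label{dilation}
Let $S$ be a Noetherian $q$-large ring and let $s\in S$. Suppose that $h\in\Gamma(S[Y])$ satisfies $h(0)=1$ and has trivial image in $\Gamma(S_s[Y])$. Then $h(s^NY)=1$ in $\Gamma(S[Y])$ for some $N$.
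\end{lemma}
\begin{proof}
Put $D:=S_s[Y]$, $M:=YD$ and $C:=S\oplus M$, and let $\lambda\colon C\to C_s=D$ be the localisation map. The ring $C$ is the direct limit of $S[Y]\to S[Y]\to\cdots$, where each map sends $Y$ to $sY$. So we must show that $h$ has trivial image in $\Gamma(C)$. This image is killed by $\lambda$ and lies in
\[K:=\Ker\big(\Gamma(C)\to\Gamma(S)\big).\]
It therefore suffices to prove that $\lambda$ is injective on $K$.

\emph{Step 1: a pro-group.} As $S$ is Noetherian, the kernel of $C\to D$ is killed by some $s^{n_0}$. Hence $\lambda$ is injective on the ideal $s^{n_0}C$. For $n\geq n_0$ and $|J|\leq3$, we may thus regard
\[U_J^{(n)}:=\theta_{s^n}(U_J(C))=\prod_{\alpha\in\Phi^+(J)}x_\alpha(s^{n\htt(\alpha)}C)\]
as a subgroup of both $U_J(C)$ and $U_J(D)$. Let $\Gamma^{(n)}$ be the colimit of the $U_J^{(n)}$ with $|J|\leq2$.

The map $\theta_{s^n}$ induces isomorphisms $U_J(\lambda(C))\to U_J^{(n)}$ compatible with inclusions of index sets, and the ring $\lambda(C)$ is $q$-large. By \eqref{co}, the groups $U_{\{l\}}^{(n)}$ with $l\in I$ generate $\Gamma^{(n)}$. By \eqref{r3}, a compatible family of homomorphisms from the $U_J^{(n)}$ with $|J|\leq2$ to a group extends uniquely to the sets $J$ of size $3$. Conversely, for fixed $i$, a compatible family indexed by
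\[\mathcal J_i:=\{J\subseteq I\mid i\in J,\ |J|\leq3\}\]
restricts to one indexed by all $J$ with $|J|\leq2$, through $J\subseteq J\cup\{i\}$. These constructions are mutually inverse, so $\Gamma^{(n)}$ is also the colimit of the $U_J^{(n)}$ with $J\in\mathcal J_i$.

The inclusions $U_J^{(n+1)}\leq U_J^{(n)}$ give inverse systems $U_J^{(\infty)}$ and $\Gamma^{(\infty)}$. We view them as pro-groups, that is, with morphisms
\[\Hom(X,X')=\varprojlim_m\varinjlim_n\Hom(X^{(n)},X'^{(m)}).\]
Filtered colimits of sets commute with finite limits. Hence, for each $i$, the pro-group $\Gamma^{(\infty)}$ is the colimit of the $U_J^{(\infty)}$ with $J\in\mathcal J_i$. Also, since $I$ is finite, a morphism out of $\Gamma^{(\infty)}$ is determined by its restrictions to the $U_{\{l\}}^{(\infty)}$.

\emph{Step 2: an action of $\Gamma(D)$.} For $u\in U_J(D)$, the coordinates of ${}^uv$ are polynomials over $D$, without constant term, in the coordinates of $v$. So for each $m$ there is an $n$ with ${}^uU_J^{(n)}\leq U_J^{(m)}$. Thus $U_J(D)$ acts on $U_J^{(\infty)}$ by conjugation, compatibly with inclusions of index sets.

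For $i\in I$ and $b\in D$, the element $x_i(b)$ acts on the whole diagram indexed by $\mathcal J_i$. It therefore induces an automorphism $c_i(b)$ of $\Gamma^{(\infty)}$. Consider a word in elements $x_i(b)$ and $x_j(b')$ that is trivial in $U_{\{i,j\}}(D)$. For every $l\in I$, the set $\{i,j,l\}$ belongs to both $\mathcal J_i$ and $\mathcal J_j$. So the corresponding product of the $c_i(b)$ and $c_j(b')$ restricts to the canonical morphism $U_{\{i,j,l\}}^{(\infty)}\to\Gamma^{(\infty)}$. By Step~1, this product is the identity. We obtain an action of $\Gamma(D)$ on $\Gamma^{(\infty)}$, and hence on the group $\widehat\Gamma:=\varprojlim\Gamma^{(n)}$.

The inclusions $U_J^{(n)}\leq U_J(C)$ induce a morphism $\varepsilon\colon\Gamma^{(\infty)}\to\Gamma(C)$. For $b\in C$, it intertwines $c_i(\lambda(b))$ with conjugation by $x_i(b)$. Indeed, this holds on each $U_J^{(\infty)}$ with $J\in\mathcal J_i$, because $\lambda$ is injective on the normal subgroup $U_J(s^{n_0}C)$ of $U_J(C)$. The induced homomorphism $\varepsilon\colon\widehat\Gamma\to\Gamma(C)$ therefore satisfies
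\begin{equation}\label{equiv}
\varepsilon(\lambda(g)\cdot z)={}^g\varepsilon(z)\qquad\text{for all }g\in\Gamma(C),\ z\in\widehat\Gamma.
\end{equation}

\emph{Step 3: a left inverse.} Let $|J|\leq2$. Since $sM=M$, the group $U_J(M)$ lies in every $U_J^{(n)}$. This gives a $U_J(D)$-equivariant homomorphism $\iota\colon U_J(M)\to\widehat\Gamma$ with $\varepsilon(\iota(u))=u$. As $U_J(D)=U_J(M)\rtimes U_J(S_s)$, these maps combine into a homomorphism
\[\sigma\colon\Gamma(D)\to\widehat\Gamma\rtimes\Gamma(S_s).\]
The group $K$ is generated by the elements ${}^gu$ with $g\in\Gamma(S)$, $u\in U_J(M)$ and $|J|\leq2$. For such an element, $\sigma(\lambda({}^gu))=\lambda(g)\cdot\iota(u)$ lies in $\widehat\Gamma$, and $\varepsilon$ sends it back to ${}^gu$ by \eqref{equiv}. Hence $\varepsilon\sigma\lambda$ is defined on $K$ and is the identity there.
\end{proof}

\begin{proposition}\label{LG}
For every $q$-large ring $R$, the map $\Gamma(R)\to\prod_\m\Gamma(R_\m)$ is injective.
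\end{proposition}
\begin{proof}
Let $g$ be in the kernel. Since $\Gamma$ commutes with filtered colimits, there is a finite set of elements $s\in R$, generating the unit ideal, such that $g$ is trivial in each $\Gamma(R_s)$. These data descend to a finitely generated $q$-large subring, so we may assume that $R$ is Noetherian.

Put $f:=\theta_X(g)\in\Gamma(R[X])$, so that $f(0)=1$ and $f(1)=g$. The set
\[\fa:=\{a\in R\mid f(X+aY)=f(X)\text{ in }\Gamma(R[X,Y])\}\]
is an ideal, as the substitutions $Y\mapsto rY$ and $X\mapsto X+a'Y$ show. For each of the elements $s$, apply Lemma~\ref{dilation} with $S=R[X]$ and $h=f(X+Y)f(X)^{-1}$. It shows that $\fa$ contains a power of $s$. Hence $1\in\fa$, and setting $X=0$ and $Y=1$ gives $g=1$.
\end{proof}

\begin{theorem}\label{reduction}
Let $A$ be $3$-spherical, and suppose that every $q$-large ring satisfies \eqref{co} and \eqref{r3}. Then for every $q$-large ring $R$, the map $\Psi_R$ is an isomorphism, $U_R^+\cap B_R^-=\{1\}$, and $U_R^+\to\prod_\m U_{R_\m}^+$ is injective.
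\end{theorem}
\begin{proof}
If $\Psi_R(g)\in B_R^-$, then $g$ is trivial in every $\Gamma(R_\m)$ by Theorem~\ref{localthm}, so $g=1$ by Proposition~\ref{LG}. As $\Psi_R$ is surjective, this proves the first two claims. The third is then a restatement of Proposition~\ref{LG}.
\end{proof}

\section{\texorpdfstring{Simple connectedness in types $\ty A_3$, $\ty B_3$ and $\ty C_3$}{Simple connectedness in rank 3}}\label{rank3}
In this section, $A$ is of type $\ty A_3$, $\ty B_3$ or $\ty C_3$, and $R$ satisfies \eqref{co}.

\begin{theorem}\label{rank3thm}
If $R$ is $q(A)$-large, then $\Psi_R$ is an isomorphism.
\end{theorem}

\subsection{Points and lines}
Number the nodes $1,2,3$ along the diagram so that $A_{21}=A_{32}=-1$, and put $d:=-A_{23}$ and $e:=-A_{12}$. The root $\alpha_3$ has coefficient $1$ in the highest root. So $U_R^+=V\rtimes U_{1,2}$, where $V$ is the product of the root groups whose roots involve $\alpha_3$. The group $V$ is a free $R$-module on which $U_{1,2}$ acts linearly. The three cases are as follows.
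\[
\begin{array}{c|cccc}
&d&e&\operatorname{rank}V&q(A)\\\hline
\ty A_3&1&1&3&3\\
\ty C_3&2&1&6&5\\
\ty B_3&1&2&5&5
\end{array}
\]

Similarly $U_{1,2}=\Omega\rtimes U_{\alpha_1}$, where $\Omega:=\prod_{c=0}^eU_{\alpha_2+c\alpha_1}$. By \eqref{string}, we can identify $\Omega$ with the additive group $R^{e+1}$ in such a way that
\[{}^{x_1(t)}x_2(u)=uv_t,\qquad\text{where }v_t:=(1,t,\dots,t^e).\]
A \emph{line} is a set $p+Rv_t$ with $p\in\Omega$ and $t\in R$, parametrised by $u\mapsto p+uv_t$.

For $p\in\Omega$ and $r\in R$, put $y_p(r):={}^px_3(r)\in\Gamma(R)$, and let $N$ be the subgroup generated by these elements. Since $U_{\alpha_1}$ centralises $U_{\alpha_3}$, the group $U_{1,2}$ normalises $N$. Hence $\Gamma(R)=NU_{1,2}$ and $\Psi_R(N)=V$, and $\Psi_R$ is an isomorphism if and only if it is injective on $N$.

Conjugate the relation \eqref{string} in $U_{2,3}$ by $px_1(t)$. This gives, for every line, a homomorphism $L_{p,t}\colon R^{d+1}\to\Gamma(R)$ such that
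\begin{equation}\label{line}
y_{p+uv_t}(r)=L_{p,t}(r,ru,\dots,ru^d)\qquad\text{for all }r,u\in R.
\end{equation}
We will combine this with Lagrange interpolation. If $u_0,\dots,u_d\in R$ have Vandermonde determinant $\Delta$, then there are polynomials $f_l$ over $R$, of degree at most $d$, such that
\begin{equation}\label{lagrange}
\Delta\cdot(1,u,\dots,u^d)=\sum_{l=0}^df_l(u)\,(1,u_l,\dots,u_l^d).
\end{equation}

Let $\wt N$ be the $R$-module with generators $[p]$, for $p\in\Omega$, and relations
\[\sum_lr_l[p+u_lv_t]=0\quad\text{whenever}\quad\sum_lr_l(1,u_l,\dots,u_l^d)=0.\]

Let $\m$ be a maximal ideal of $R$. Call a subset $\Sigma\subseteq\Omega$ \emph{$\m$-closed} if it contains a line as soon as it contains $d+1$ points of that line whose parameters are pairwise distinct modulo $\m$.

\begin{lemma}\label{closed}
In type $\ty B_3$, an $\m$-closed set $\Sigma$ that contains $s\Omega$ for some $s\notin\m$ is equal to $\Omega$.
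\end{lemma}
\begin{proof}
Let $\Lambda$ be a submodule with $s\Omega\subseteq\Lambda\subseteq\Sigma$. For $p\in\Lambda$ and $t\in R$, both $p$ and $p+sv_t$ lie in $\Sigma$. As $d=1$, it follows that $\Lambda+Rv_t\subseteq\Sigma$. Finitely many of the $v_t$ span $\Omega$, so iterating gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{rank3thm}}
The proof has two steps, each divided into the cases $e=1$ and $e=2$. The case $e=1$ is self-contained, and its conclusion in type $\ty A_3$ is used in the case $e=2$.

\medskip
\emph{Step 1: the group $N$ is abelian.} For $p\in\Omega$, consider the ideal
\[\fa_p:=\{s\in R\mid y_p(sR)\text{ centralises }y_0(R)\}.\]
Conjugation by $\Omega$ translates the indices of the $y_p$, so it suffices to show that $\fa_p=R$ for all $p$. Fix a maximal ideal $\m$ and put $\Sigma:=\{p\in\Omega\mid\fa_p\not\subseteq\m\}$. We must show that $\Sigma=\Omega$. By \eqref{line}, the set $\Sigma$ contains all the lines $Rv_t$. By \eqref{line} and \eqref{lagrange}, it is $\m$-closed.

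\emph{Case $e=1$.} Here $\Sigma$ contains every $(x,y)$ with $y\in xR$. Let $(x,y)$ be any point with $x\notin\m$. Since $1+xR$ maps onto $R/\m$, we can choose $u_0,\dots,u_d\in1+xR$ pairwise distinct modulo $\m$. Put $y':=yu_0\cdots u_d$, so that $y=y'+tx$ for some $t\in R$. The points
\[(0,y')+u_lv_t=(u_l,\,y'+tu_l)\]
lie in $\Sigma$, because $u_l$ divides $y'$. Hence $\Sigma$ contains $(0,y')+xv_t=(x,y)$. Finally, $R/\m$ has at least $d+1$ non-zero elements, so $\Sigma$ contains every line with direction $v_0=(1,0)$. Thus $\Sigma=\Omega$.

\emph{Case $e=2$.} Choose $t_1,\dots,t_4\in R$ pairwise distinct modulo $\m$. Let $\Delta\notin\m$ be the determinant of $v_{t_1},v_{t_2},v_{t_3}$, and put $\Lambda:=Rv_{t_1}+Rv_{t_2}+Rv_{t_3}$. By Cramer's rule,
\begin{equation}\label{cramer}
\Delta\Omega\subseteq\Lambda\qquad\text{and}\qquad\Delta v_{t_4}=a_1v_{t_1}+a_2v_{t_2}+a_3v_{t_3}\quad\text{with }a_1,a_2,a_3\notin\m.
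\end{equation}
Let $H$ be the group $U_R^+$ of type $\ty D_4$, with simple roots $\beta_0,\dots,\beta_3$, where $\beta_0$ is the central node. By the case of type $\ty A_3$ and Theorem~\ref{reduction} with $q=3$, the group $H$ is the amalgam of its rank $2$ subgroups. Hence there is a homomorphism $\kappa\colon H\to\Gamma(R)$ with
\[\kappa(x_{\beta_0}(r))=x_3(r)\qquad\text{and}\qquad\kappa(x_{\beta_l}(u))=uv_{t_l}\in\Omega\quad(l=1,2,3).\]
Indeed, $\Omega$ is abelian, and the relations between $\beta_0$ and $\beta_l$ are those of $U_{2,3}$ conjugated by $x_1(t_l)$.

In $H$, the commutator of $x_{\beta_0}(r)$ with the conjugate of $x_{\beta_0}(r')$ by $\prod_{l=1}^3x_{\beta_l}(u_l)$ is $x_\mu(\pm rr'u_1u_2u_3)$, where $\mu=2\beta_0+\beta_1+\beta_2+\beta_3$. Therefore
\[[y_0(r),y_p(r')]=\kappa\big(x_\mu(\pm rr'u_1u_2u_3)\big)\qquad\text{for }p=u_1v_{t_1}+u_2v_{t_2}+u_3v_{t_3}.\]
The left-hand side is trivial for $p=\Delta v_{t_4}$, so $\kappa$ kills $x_\mu(a_1a_2a_3R)$. It follows that $a_1a_2a_3\in\fa_p$ for all $p\in\Lambda$. Thus $\Lambda\subseteq\Sigma$, and $\Sigma=\Omega$ by Lemma~\ref{closed}.

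\medskip
\emph{Step 2: the map $N\to V$ is injective.} By Step~1 and \eqref{line}, the rule $r[p]\mapsto y_p(r)$ defines a surjective group homomorphism $\wt N\to N$. The composite $\wt N\to V$ is surjective and $R$-linear. It suffices to show that, for every maximal ideal $\m$, the $R_\m$-module $M:=\wt N_\m$ is generated by $\operatorname{rank}V$ elements. Indeed, such generators map to a basis of $V_\m$, so $\wt N\to V$ is then bijective.

Define $F\colon\Omega\to M$ by $F(p):=[p]$. Its values generate $M$. By \eqref{lagrange}, the restriction of $F$ to any line is a polynomial function of degree at most $d$ with coefficients in $M$. Interpolation at elements that are distinct modulo $\m$ also gives the following two facts.
\begin{enumerate}[(P1)]
\item A polynomial in $M[u]$ of degree less than $q(A)$ that vanishes on $R$ is zero.
\item A function $R^n\to M$ that is polynomial of degree at most $d$ in each variable separately is given by a polynomial of degree at most $d$ in each variable.
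\end{enumerate}
We write $P_n$ for the homogeneous component of degree $n$ of a polynomial $P$.

\emph{Case $e=1$.} The vectors $v_0,v_1$ form a basis of $\Omega$. By (P2), the function $F$ is given by a polynomial $P\in M[x,y]$ of total degree at most $2d<q(A)$. Apply (P1) to $P(uv_t)=\sum_nu^nP_n(1,t)$. We get $P_n(1,t)=0$ for all $n>d$ and $t\in R$, and so $P_n=0$ for $n>d$, again by (P1). Hence $M$ is generated by the $\binom{d+2}2=\operatorname{rank}V$ remaining coefficients of $P$.

\emph{Case $e=2$.} Keep the notation of \eqref{cramer}. By (P2), $F(u_1v_{t_1}+u_2v_{t_2}+u_3v_{t_3})$ is a polynomial of degree at most $1$ in each $u_l$. The three vectors form a basis of $R_\m^3$. So $F$ agrees on $\Lambda$ with a polynomial $P\in M[x,y,z]$ of degree at most $3$, and $P_3(\sum u_lv_{t_l})=u_1u_2u_3m$ for some $m\in M$.

For every $t$ we have $\Delta v_t\in\Lambda$, so the function $u\mapsto P(u\Delta v_t)$ has degree at most $1$. By (P1), $P_2(v_t)=P_3(v_t)=0$. Taking $t=t_4$ gives $a_1a_2a_3m=0$, so $P_3=0$. The polynomial $P_2(1,t,t^2)$ has degree at most $4$, so it is zero by (P1). This means that $P_2=(xz-y^2)m'$ for some $m'\in M$.

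In particular, $P$ has degree at most $1$ along every line. The set on which $F$ and $P$ agree is therefore $\m$-closed, and it equals $\Omega$ by Lemma~\ref{closed}. Hence $M$ is generated by $m'$ and the four coefficients of $P_0+P_1$.\qed

\subsection{On the size of the residue fields}
The same description shows that the bound cannot be lowered. The case of type $\ty A_3$ is due to Tits \cite[\S16.5]{Tits86}.

\begin{proposition}\label{small}
If $k$ is a field satisfying \eqref{co} and $|k|<q(A)$, then $\Psi_k$ is not injective.
\end{proposition}
\begin{proof}
The group $U_{1,2}=\Omega\rtimes U_{\alpha_1}$ acts on $\Omega$ by affine maps that permute the parametrised lines. So it acts on $\wt N$, and $U_{\alpha_1}$ fixes $[0]$. By the definition of $\wt N$, the rule $(1,u,\dots,u^d)\mapsto[uv_0]$ extends to a linear map $k^{d+1}\to\wt N$. With respect to the decomposition $U_{2,3}=k^{d+1}\rtimes U_{\alpha_2}$, this map is $U_{\alpha_2}$-equivariant. We obtain a homomorphism $\Gamma(k)\to\wt N\rtimes U_{1,2}$ that maps $N$ onto $\wt N$. Since $k$ is finite, it suffices to show that $\dim\wt N>\dim V$.

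The dual of $\wt N$ is the space of functions $\Omega\to k$ that have degree at most $d$ along every line. There are four situations.
\begin{itemize}
\item In type $\ty A_3$ over $\F_2$ and type $\ty C_3$ over $\F_3$, every function qualifies. The dimensions are $4>3$ and $9>6$.
\item In type $\ty C_3$ over $\F_4$, the function $x^2y^2$ qualifies, because squaring is additive and $u^4=u$. So do the six monomials of degree at most $2$.
\item In type $\ty B_3$ over $\F_3$, the three vectors $v_t$ form a basis of $\Omega$. The functions of degree at most $1$ in each corresponding coordinate qualify, and they form a space of dimension $8>5$.
\item In type $\ty B_3$ over $\F_4$, the quadratic forms $xz-y^2$ and $xy+z^2$ vanish on all the $v_t$. So they qualify, as do $1,x,y,z$.\qedhere
\end{itemize}
\end{proof}

Functions such as $x^2y^2$, whose degree drops along every line, are familiar from low-degree testing \cite{FS}.

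\section{\texorpdfstring{Presentation of $U_R^+$ and $\ov U_R^+$}{Presentation of the unipotent groups}}\label{final}
\subsection{Proofs of Theorems~\ref{A} and~\ref{B}}
We need two more necessary conditions.

\begin{lemma}\label{nec2}
Let $A$ be a GCM and let $R$ be a domain. If $\ov U_R^+$ is generated by the groups $U_{\alpha_i}$, then $A$ is $2$-spherical and $R$ satisfies \eqref{co}.
\end{lemma}
\begin{proof}
Suppose that $a:=-A_{ij}$ and $b:=-A_{ji}$ satisfy $ab\geq4$, where $i\neq j$ and $a\leq b$. Put $\gamma:=s_i\alpha_j=\alpha_j+a\alpha_i$. If $\gamma$ occurs on the right of \eqref{comm} for a pair of positive roots, then this pair is $\{\alpha_i,\alpha_j+c\alpha_i\}$ with $0\leq c<a$. For $c=0$ the pair is not prenilpotent. For $c>0$ the vector $\alpha_j+c\alpha_i$ is not a real root. Indeed, the $\W_{\{i,j\}}$-invariant form $Q(x\alpha_i+y\alpha_j):=x^2/a-xy+y^2/b$ is positive on $\Phi^+(\{i,j\})$, whereas $b\geq a\geq2$ gives
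\[Q(\alpha_j+c\alpha_i)\leq1/a-1+1/b\leq0.\]
By (K1), there is thus a retraction of $U_\K^+$ onto $x_\gamma(\K)$ that kills all the other positive root groups. This contradicts the hypothesis, so $A$ is $2$-spherical.

Let $J=\{i,j\}$ be as in \eqref{string}. By (K1), killing the roots outside $\Phi^+(J)$ defines a retraction $U_\K^+\to U_J(\K)$, which maps $\ov U_R^+$ onto $U_J(R)$. Hence $U_J(k)$ is generated by its two simple root groups, for every residue field $k$ of $R$. By \eqref{string}, the vectors $(1,u,\dots,u^d)$ then span $k^{d+1}$, so $|k|\geq d+1$.
\end{proof}

The next statement is the necessity result of Caprace and Marquis mentioned in the introduction. We include a proof of the form we need.

\begin{proposition}\label{nec3}
Let $A$ be $2$-spherical and let $k$ be a field satisfying \eqref{co}. If $\Psi_k$ is injective, then $A$ is $3$-spherical.
\end{proposition}
\begin{proof}
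Suppose that $A_J$ is not spherical for $J=\{1,2,3\}$. The orders $m_{ij}$ of the $s_is_j$ then satisfy $1/m_{12}+1/m_{13}+1/m_{23}\leq1$, and we may assume that $m_{12},m_{23}\geq3$. As a retract of $\Gamma(k)$, the group $\Gamma_J(k)$ embeds in $G_k$.

The coset graph of $U_{i,j}$ with respect to $U_{\alpha_i}$ and $U_{\alpha_j}$ is a subgraph of a generalised $m_{ij}$-gon, so its girth is at least $2m_{ij}$. Hence $\Gamma_J(k)$ is the colimit of a non-positively curved triangle of groups. By \cite[Theorem~II.12.28]{BH}, it acts on a CAT(0) complex with a triangle as strict fundamental domain. The stabilisers of the face, the edges and the vertices of this triangle are $\{1\}$, the $U_{\alpha_i}$ and the $U_{i,j}$.

The elements $x:=x_{s_2\alpha_1}(1)\in U_{1,2}$ and $y:=x_{s_2\alpha_3}(1)\in U_{2,3}$ are non-trivial and are killed by every $\rho_{\{i\}}$. So neither is conjugate into an edge stabiliser. Since fixed point sets are convex, each of them fixes exactly one point, namely the corresponding vertex of the triangle. The group $\langle x,y\rangle$ embeds in the nilpotent group $\tilde s_2U_{1,3}\tilde s_2^{-1}$, so it has a central element $z\neq1$. This element fixes both vertices, and therefore lies in $U_{\alpha_2}$. But $\rho_{\{2\}}(z)=1$, a contradiction.
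\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
By Lemma~\ref{weights}, $B_R^+=U_R^+\rtimes T_R$, and the amalgam in (ii) is $\Gamma(R)\rtimes T_R$. So (i) and (ii) are equivalent.

Assume (iii). Every $q(A)$-large ring satisfies \eqref{co}, and it satisfies \eqref{r3} by Theorem~\ref{rank3thm}. Theorem~\ref{reduction} now gives (i) and Theorem~\ref{B}.

Assume (i), and let $k=R/\m$ be a residue field. The quotient $U_k^+$ of $U_R^+$ is generated by its simple root groups. Applying Lemma~\ref{nec2} to all such $k$, we see that $A$ is $2$-spherical and that $R$ satisfies \eqref{co}. By Lemma~\ref{gen}(b), the composite $U_R^+\cong\Gamma(R)\to\Gamma(k)$ kills $x_\gamma(\m)$ for every $\gamma\in\Phi^+$. By (K1), it induces a homomorphism $U_k^+\to\Gamma(k)$, which is a left inverse of $\Psi_k$. So $A$ is $3$-spherical by Proposition~\ref{nec3}. Moreover, $\Psi_k$ is injective on each retract $\Gamma_J(k)$. Together with \eqref{co}, Proposition~\ref{small} gives $|k|\geq q(A)$.
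\end{proof}

\subsection{\texorpdfstring{The map $\varphi_R$}{The map to the field of fractions}}
\begin{proposition}\label{inj}
Let $A$ be $3$-spherical and let $R$ be a $q(A)$-large domain with field of fractions $\K$. Suppose that the elementary subgroup of $\SL_2(R)$ is transitive on $\mathbb P^1(\K)$, and that $\G_{A_J}(R)\to\mathbf G_J(R)$ is injective whenever $|J|\leq2$. Then $\varphi_R$ is injective.
\end{proposition}
\begin{proof}
Consider the morphism of chamber systems $G_R/B_R^-\to G_\K/B_\K^-$. By the first hypothesis it maps panels onto panels, and hence residues onto residues. Let $|J|\leq2$, and suppose that $x\in\G_{A_J}(R)$ maps into $B_\K^-$. Its image in $\mathbf G_J(R)$ lies in the negative Borel subgroup over $\K$, hence in the one over $R$. By the second hypothesis, $x$ maps into $B_R^-$. In view of Lemma~\ref{gen}(c), the morphism is injective on $J$-residues.

It is thus a connected covering of a building, and so it is bijective. Therefore $\Ker\varphi_R\leq B_R^-$, and by symmetry $\Ker\varphi_R\leq B_R^+$. Theorem~\ref{B} gives $B_R^+\cap B_R^-=T_R$, and $\varphi_R$ is injective on $T_R$.
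\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cc}]
Assume (iii). Each $R_\m$ is a valuation ring, so $\varphi_{R_\m}$ is injective by Proposition~\ref{inj} and (K2); this is also a case of \cite[Theorem~A]{MM}. By Theorem~\ref{B}, $\varphi_R$ is injective on $U_R^+$, and Theorem~\ref{A} gives the presentation.

Conversely, suppose that $\ov U_R^+$ has the stated presentation. By Lemma~\ref{nec2}, $A$ is $2$-spherical and \eqref{co} holds. Then $U_{i,j}\cong\ov U_{i,j}$, so $\varphi_R\circ\Psi_R$ is injective. As $\Psi_R$ is surjective, it is an isomorphism, and Theorem~\ref{A} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
Both rings are Euclidean, which gives the first hypothesis of Proposition~\ref{inj}. The second holds by the theorems of Rehmann \cite{Reh} and Morita \cite{Mor}; see \cite[\S1]{MM}.
\end{proof}

We end by showing that Corollary~\ref{Cc} does not extend to all local domains.

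\begin{proposition}\label{counter}
There are a simply laced $3$-spherical GCM $A$ and a Noetherian local domain $R\supseteq\Q$ such that $\varphi_R$ is not injective on $U_R^+$. Consequently, $\ov U_R^+$ is not the amalgamated product of the groups $\ov U_{i,j}$.
\end{proposition}
\begin{proof}
The ring $\Q[x^2,x^3]$ is not seminormal, so its group $NK_0$ is non-zero. By the fundamental theorem of algebraic $K$-theory, applied twice, this group is a direct summand of $NK_2(S)$, where $S:=\Q[x^2,x^3,y^{\pm1},z^{\pm1}]$ (see \cite[\S I.3 and \S V.8]{Wei}). Hence, for some $n\geq4$, the Steinberg group $\St_n(S[t])$ has an element $\zeta\neq1$ with trivial image in $\SL_n(S[t])$ that lies in the kernel $K$ of the evaluation $\St_n(S[t])\to\St_n(S)$ at $t=0$.

Let $A$ be of type $\wt{\ty A}_{n-1}$, with $I=\{0,\dots,n-1\}$. There is a homomorphism $\eta\colon\Gamma(S)\to\St_n(S[t])$ that sends $x_0(r)$ to $x_{n1}(rt)$, and $x_i(r)$ to $x_{i,i+1}(r)$ for $i\neq0$. We claim that its image $H$ contains $K$.

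For $i\neq0$, let $H_i$ be generated by the groups $\eta(U_\alpha)$ with $\alpha\in\Phi^+(\{i,j\})\setminus\{\alpha_i\}$ and $j\neq i$. It is normalised by $x_{i,i+1}(S)$ and by $x_{i+1,i}(S)$, and $H=H_i\,x_{i,i+1}(S)$. The matrix entry $(i,i+1)$ at $t=0$ shows that $H\cap K=H_i\cap K$. So $H\cap K$ is normalised by $H$ and by all the $x_{i+1,i}(S)$, and these generate $\St_n(S[t])$. It also contains $x_{n1}(t)$, whose normal closure is $K$. This proves the claim.

Choose $g\in\Gamma(S)\cong U_S^+$ with $\eta(g)=\zeta$. Then $g\neq1$. On the other hand $\varphi_S(g)=1$, because $U_\K^+$ embeds in $\SL_n(\K[t])$ by \cite[\S7.6]{Mar}. By Theorem~\ref{B}, the element $g$ remains non-trivial over $R:=S_\m$ for some maximal ideal $\m$.
\end{proof}

\begin{remark}
Under condition (iii), a domain $R$ satisfies the conclusion of Corollary~\ref{Cc} exactly when $\varphi_R$ is injective on $U_R^+$. By Theorem~\ref{B}, it is enough to check this for the localisations of $R$. We do not know whether it holds for all regular local rings.
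\end{remark}

\begin{thebibliography}{HNV16}
\bibitem[Abr96]{Abr} P.~Abramenko, \emph{Twin buildings and applications to $S$-arithmetic groups}, Lecture Notes in Math. 1641, Springer, 1996.
\bibitem[AB08]{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: theory and applications}, Springer, 2008.
\bibitem[All16]{All} D.~Allcock, Steinberg groups as amalgams, \emph{Algebra Number Theory} 10 (2016).
\bibitem[BH99]{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem[CM24]{CM} P.-E.~Caprace and T.~Marquis, Amalgams of rational unipotent groups and residual nilpotence, arXiv:2402.14507.
\bibitem[Coh66]{Cohn} P.~M.~Cohn, On the structure of the $\mathrm{GL}_2$ of a ring, \emph{Publ. Math. IH\'ES} 30 (1966).
\bibitem[Cor26]{Cor} R.~Corveleyn, Presentation of Borel subgroups of Kac--Moody groups over local rings, arXiv:2610.05224.
\bibitem[DM07]{DM} A.~Devillers and B.~M\"uhlherr, On the simple connectedness of certain subsets of buildings, \emph{Forum Math.} 19 (2007).
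\bibitem[FS95]{FS} K.~Friedl and M.~Sudan, Some improvements to total degree tests, \emph{Proc. Third Israel Symposium on the Theory of Computing and Systems}, 1995.
\bibitem[HNV16]{HNV} M.~Horn, R.~Nessler and H.~Van Maldeghem, Simple connectivity in polar spaces with group-theoretic applications, \emph{Forum Math.} 28 (2016).
\bibitem[KO19]{KO} T.~Kaufman and I.~Oppenheim, Coboundary and cosystolic expansion from strong symmetry, arXiv:1907.01259.
\bibitem[LSV20]{LSV} A.~Lavrenov, S.~Sinchuk and E.~Voronetsky, Centrality of $\mathrm K_2$ for Chevalley groups: a pro-group approach, arXiv:2009.03999.
\bibitem[Mar18]{Mar} T.~Marquis, \emph{An introduction to Kac--Moody groups over fields}, European Mathematical Society, 2018.
\bibitem[MM25]{MM} T.~Marquis and B.~M\"uhlherr, Presentation and uniqueness of Kac--Moody groups over local rings, arXiv:2510.11272.
\bibitem[Mor82]{Mor} J.~Morita, Coverings of generalized Chevalley groups associated with affine Lie algebras, \emph{Tsukuba J. Math.} 6 (1982).
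\bibitem[OS24]{OS} R.~O'Donnell and N.~G.~Singer, Coboundary expansion inside Chevalley coset complex HDXs, arXiv:2411.05916.
\bibitem[Pas13]{Pas} A.~Pasini, Unipotent representations of Lie incidence geometries, arXiv:1307.6892.
\bibitem[Qui76]{Qui} D.~Quillen, Projective modules over polynomial rings, \emph{Invent. Math.} 36 (1976).
\bibitem[Reh75]{Reh} U.~Rehmann, Pr\"asentationen von Chevalleygruppen \"uber $k[t]$, preprint, 1975.
\bibitem[Ron89]{Ron} M.~Ronan, \emph{Lectures on buildings}, Academic Press, 1989.
\bibitem[Sin25]{Sin} S.~Sinchuk, On the $\mathbb A^1$-invariance of $\mathrm K_2$ of Chevalley groups of simply-laced type, \emph{Eur. J. Math.} 11 (2025).
\bibitem[Ste73]{Ste} M.~R.~Stein, Surjective stability in dimension $0$ for $K_2$ and related functors, \emph{Trans. Amer. Math. Soc.} 178 (1973).
\bibitem[Tit86]{Tits86} J.~Tits, Ensembles ordonn\'es, immeubles et sommes amalgam\'ees, \emph{Bull. Soc. Math. Belg. S\'er. A} 38 (1986).
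\bibitem[Tit87]{Tits87} J.~Tits, Uniqueness and presentation of Kac--Moody groups over fields, \emph{J. Algebra} 105 (1987).
\bibitem[Tul83]{Tul} M.~S.~Tulenbaev, The Steinberg group of a polynomial ring, \emph{Math. USSR Sb.} 45 (1983).
\bibitem[Vor20]{Vor} E.~Voronetsky, Centrality of $\mathrm K_2$-functor revisited, arXiv:2004.08551.
\bibitem[Wei13]{Wei} C.~A.~Weibel, \emph{The $K$-book}, American Mathematical Society, 2013.
\end{thebibliography}
\end{document}
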